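# Interaction-enhanced geometric squeezing of Bose-Einstein condensates at arbitrarily weak anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-interacting Bose-Einstein condensate (BEC) in a critically rotating anisotropic trap becomes geometrically squeezed at an exponential rate $\lambda$. Repulsive interactions have been regarded as an obstacle: the known quench scheme requires a trap anisotropy $\varepsilon\gtrsim0.2$, and its quantum fluctuation rebounds after a first minimum. In this work, we derive the guiding-center fluctuations of the two-dimensional Gross-Pitaevskii equation in the limit of large interaction parameter $Ng$. Squeezing occurs exactly when a $2\times2$ matrix built from the hydrodynamic flow is singular. By holding the flow on this condition, we obtain a protocol that works at arbitrarily small $\varepsilon$, has no rebound, and suppresses the fluctuation as $(Ng)^{-1/4}(\ln Ng)^{1/2}e^{-\lambda t}$. Interactions therefore improve on the single-particle result by a factor that grows without bound with the atom number. A lower bound shows that this scaling is optimal at fixed mean trap frequency.

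## I. Introduction

Rotating BECs give access to Landau-level physics with neutral atoms. When the rotation frequency $\Omega$ equals the trap frequency $\omega$, a weak anisotropy $\varepsilon$ squeezes the two non-commuting guiding-center coordinates. Fletcher *et al.* [1] realized this *geometric squeezing* by ramping $\Omega$, and Refs. [2,3] developed its theory. Floquet driving [4] and spin-orbit coupling [5] have since been proposed as further routes.

Interactions, however, change the picture. Chen *et al.* [6] showed that a Thomas-Fermi BEC quenched to $\Omega=\omega$ at $\varepsilon=0.125$ only oscillates. They recovered squeezing by quenching into a window without steady states, which opens for $\varepsilon\gtrsim0.2$. In their simulation at $\varepsilon=0.3$, the minimal fluctuation $\Delta_{\min}$ falls to about $0.21$ of the standard quantum limit (SQL), rebounds, and later decays as $e^{-0.6\zeta t}$, where $\zeta=\varepsilon\omega^2/2\Omega$. For the ramp they found a rebound followed by $e^{-0.8\zeta t}$. Interactions also degrade the scheme of Ref. [5].

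In this study, we show that the threshold, the rebound and the reduced rate can all be removed. There are three findings, all for the Gross-Pitaevskii (GP) equation in the limit $Ng\to\infty$ at fixed time.

1. For any harmonic protocol, the guiding-center covariance is given by Eq. (14). It yields a necessary and sufficient condition for squeezing.
2. For arbitrarily small $\varepsilon$, a protocol independent of $N$ converges to a trap rotating at $\Omega=\omega$ and, after a preparation stage, gives
$$\frac{\Delta_{\min}}{\Delta_{\rm SQL}}\propto\frac{\sqrt{\ln Ng}}{(Ng)^{1/4}}\,e^{-\lambda t},$$
where $\lambda\simeq\varepsilon\omega/2$ is the full single-particle rate. A variant stores the squeezing in a steady state.
3. Among $N$-independent protocols at fixed mean trap frequency, this is optimal up to a constant factor and a relative $O(\varepsilon)$ correction to the rate.

We build on several known ideas. These are the scaling solution [7,8], the logarithmic kinetic energy of the condensate edge [9,10], modulated-energy estimates [11], and inverse engineering of traps [12]. The link between geometric squeezing and Landau-gauge flow is from Refs. [1,3]. All results are analytical.

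The paper is organized as follows. Sec. II defines the model, and Sec. III derives the fluctuations of an interacting BEC. Sec. IV gives the squeezing criterion, the lower bound and the inverse hydrodynamic equations. Sec. V constructs the protocols. Sec. VI discusses finite atom numbers and experiments, and Sec. VII concludes.

## II. Single-Particle Geometric Squeezing

We set $\hbar=m=\omega=1$, where the root-mean-square trap frequency $\omega$ is held fixed. In the lab frame,
$$h_0=\tfrac12\mathbf p^2+\tfrac12\,\mathbf r\cdot K(t)\mathbf r,\qquad K=1+Q(t).\tag{1}$$
The matrix $Q$ is symmetric, traceless and piecewise smooth in time, with eigenvalues $\pm\varepsilon(t)$ and $\varepsilon(t)<1$. This includes the ramps and quenches of Refs. [1,6].

The guiding center is
$$\mathbf Z=(X,Y)=\frac{\nu\mathbf r+J(\mathbf p-\Sigma\mathbf r)}{2\sqrt\nu},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{2}$$
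where $\Sigma$ is symmetric and traceless with eigenvalues $\pm\kappa$, and $\nu=\sqrt{1+\kappa^2}$. The choice $\Sigma=0$ gives the undistorted quadratures of Ref. [1]. For a uniformly rotating trap, $\Sigma=J^TQ/2\Omega$ gives the distorted quadratures of Refs. [3,6], which decouple exactly from the cyclotron motion.

Let $\Delta(\mathbf n)$ be the standard deviation of $\mathbf n\cdot\mathbf Z$ for a unit vector $\mathbf n$, with extrema $\Delta_{\min}$ and $\Delta_{\max}$. Since $[X,Y]=-i/2$, we have $\Delta_{\min}\Delta_{\max}\ge1/4$ and $\Delta_{\rm SQL}=1/2$. At $\Omega=1$, a single particle has $\Delta_{\min}/\Delta_{\rm SQL}\simeq e^{-\lambda t}$, with [3]
$$\lambda=\big(\sqrt{4+\varepsilon^2}-2\big)^{1/2},\qquad\text{that is,}\qquad\varepsilon^2=4\lambda^2+\lambda^4 .\tag{3}$$

## III. Dynamics for Interacting BECs

The condensate obeys
$$i\dot\psi=\big(h_0+\bar g|\psi|^2\big)\psi,\qquad \|\psi\|=1,\qquad \bar g=Ng>0 .\tag{4}$$
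It starts in the ground state of a static trap $K_0$ with $\operatorname{tr}K_0=2$. The solution exists for all times with finite kinetic and trap energy [13]. It remains even in $\mathbf r$, so all first moments vanish. We define
$$R=(4\bar g/\pi)^{1/4},\qquad \Lambda=\tfrac43\ln R ,$$
where $R$ is the Thomas-Fermi radius. In this section, constants $C$ and $O(\cdot)$ may depend on the trap history on a fixed interval $[0,T]$, but not on $R$.

### A. Scaling frame

Let the matrix $F(t)$, with $D=\det F$, solve the scaling equation [7,8]
$$\ddot F+KF=F^{-T}/D,\qquad F(0)=(\det K_0)^{1/8}K_0^{-1/2},\qquad\dot F(0)=0.\tag{5}$$
With $|\cdot|$ the Frobenius norm, the quantity $\mathcal H=\frac12|\dot F|^2+\frac12|F|^2+1/D$ satisfies
$$\dot{\mathcal H}=-\operatorname{tr}(\dot F^TQF)\le\varepsilon(t)\,\mathcal H .\tag{6}$$
Hence $F$ exists for all times and $D>0$. The velocity gradient $S=\dot FF^{-1}$ is symmetric, because $F^T\dot F-\dot F^TF$ is conserved.

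We substitute
$$\psi=(R^2D)^{-1/2}\,\phi(\mathbf w,t)\,e^{i\mathbf r\cdot S\mathbf r/2},\qquad\mathbf r=RF\mathbf w .$$
Without any approximation, Eq. (4) becomes
$$iR^2D\,\dot\phi=\Big[-\tfrac12\nabla\cdot M\nabla+R^4\Big(\tfrac12w^2+\tfrac\pi4|\phi|^2\Big)\Big]\phi,\qquad M=DF^{-1}F^{-T}.\tag{7}$$
Put $\rho=|\phi|^2$, $f=1-w^2$ and $\rho_0=(2/\pi)f_+$, where $x_+=\max(x,0)$. Up to a constant, the energy functional of Eq. (7) is
$$\mathcal E_M=\tfrac12\operatorname{tr}(M\Theta)+R^4W,\tag{8}$$
$$\Theta_{ij}=\operatorname{Re}\!\int\partial_i\phi^*\partial_j\phi,\qquad W=\int\Big[\tfrac\pi8(\rho-\rho_0)^2+\tfrac12(-f)_+\rho\Big].$$
Both terms are non-negative, and $\phi(0)$ minimizes $\mathcal E_{M(0)}$. The functional depends explicitly on time only through $M$, so
$$\dot{\mathcal E}_M=\tfrac12\operatorname{tr}(\dot M\Theta).\tag{9}$$

### B. Quantum pressure

We first show that, for any positive matrix $M$ and large $R$,
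$$\min_{\|\phi\|=1}\mathcal E_M=\tfrac12\Lambda\operatorname{tr}M+O(1),\tag{10}$$
with an error depending only on $\|M\|$. Static expansions of this type are known [9,10]. We give a short proof because this uniformity in $M$ is needed below. Let $\delta=R^{-4/3}$, so that $\Lambda=\ln(1/\delta)$ and $R^4=\delta^{-3}$.

For the upper bound, take $\phi=\sqrt{2/\pi}\,f_+/\sqrt{\max(f,\delta)}$. Its squared norm is $1-\delta^2/3$. After normalization, $W=O(\delta^3)$ and
$$\int|\nabla\phi|^2=2\int_\delta^1\frac{1-f}{f}\,df+O(1)=2\Lambda+O(1).$$
Radial symmetry gives $\Theta=\Lambda+O(1)$, which proves the upper bound.

For the lower bound, let $\mathbf v=\mathbf w/\max(f,\delta)$. Expanding $\int(\nabla|\phi|+\mathbf v|\phi|)\cdot M(\nabla|\phi|+\mathbf v|\phi|)\ge0$ and integrating by parts gives $\frac12\operatorname{tr}(M\Theta)\ge\int V\rho$, where
$$2V=\nabla\cdot M\mathbf v-\mathbf v\cdot M\mathbf v=\begin{cases}\operatorname{tr}M/f+\mathbf w\cdot M\mathbf w/f^2,&f>\delta,\\ \operatorname{tr}M/\delta-\mathbf w\cdot M\mathbf w/\delta^2,&f<\delta .\end{cases}$$
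Assume $2\|M\|\delta\le1$. In the region $f\le-2\|M\|\delta$ we have $V+|f|/(2\delta^3)\ge0$, so this region can be dropped. On the remaining disk,
$$V\rho+\frac{\pi}{8\delta^3}(\rho-\rho_0)^2\ge V\rho_0-\frac{2\delta^3}{\pi}V^2 .$$
On that disk $\int V^2=O(\delta^{-3})$, while
$$\int V\rho_0=\operatorname{tr}M\int_\delta^1\Big(1+\frac{1-f}{2f}\Big)df+O(1)=\tfrac12\Lambda\operatorname{tr}M+O(1).$$
This proves Eq. (10).

We now follow the excess energy $e(t)=\mathcal E_{M(t)}-\frac12\Lambda\operatorname{tr}M(t)$. By Eqs. (9) and (10),
$$e(0)\le C,\qquad\dot e=\tfrac12\operatorname{tr}[\dot M(\Theta-\Lambda)].$$
Let $H$ be any symmetric matrix whose norm is half the smallest eigenvalue of $M$. Since $\mathcal E_{M\pm H}=\mathcal E_M\pm\frac12\operatorname{tr}(H\Theta)$, applying the lower bound to both $M+H$ and $M-H$ gives
$$\tfrac12\big|\operatorname{tr}[H(\Theta-\Lambda)]\big|\le e+C .$$
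Thus $\|\Theta-\Lambda\|\le C(e+C)$ and $\dot e\le C(e+C)$. Gronwall's inequality gives $e=O(1)$ on $[0,T]$, and therefore
$$\Theta=\Lambda+O(1),\qquad W=O(R^{-4}).\tag{11}$$

The bound on $W$ controls $\|\rho-\rho_0\|_{L^2}$ on $w\le2$ and $\int w^2\rho$ outside that disk. Hence
$$\langle w_iw_j\rangle=\tfrac16\delta_{ij}+O(R^{-2}).\tag{12}$$
Finally, let $\mathbf k=-i\nabla$ and $\mathbf j=\operatorname{Im}\phi^*\nabla\phi$. Applying the lower bound to $|\phi|$ gives
$$\tfrac12\int\frac{\mathbf j\cdot M\mathbf j}{\rho}=\mathcal E_M[\phi]-\mathcal E_M[|\phi|]\le e+C .$$
By the Cauchy-Schwarz inequality,
$$\operatorname{Re}\langle w_ik_l\rangle=\int w_ij_l=O(1).\tag{13}$$

### C. Guiding-center fluctuations

In the scaling frame, $\mathbf p$ acts as $S\mathbf r+R^{-1}F^{-T}\mathbf k$. Therefore
$$2\sqrt\nu\;\mathbf n\cdot\mathbf Z=R\,\mathbf n_w\cdot\mathbf w+R^{-1}\mathbf n_k\cdot\mathbf k,$$
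where
$$\mathbf n_w=B^T\mathbf n,\qquad\mathbf n_k=F^{-1}J^T\mathbf n,\qquad B=[\nu+J(S-\Sigma)]F .$$
For $2\times2$ matrices, $|\mathbf n_k|=|F^T\mathbf n|/D$. Equations (11) and (12) give the two diagonal contributions to the variance. By Eq. (13), the cross term is at most
$$C|\mathbf n_w||\mathbf n_k|\le C\Lambda^{-1/2}\big(R^2|\mathbf n_w|^2+\Lambda|\mathbf n_k|^2/R^2\big).$$
We conclude that, uniformly in $\mathbf n$ and $t\in[0,T]$,
$$\boxed{\;\frac{\Delta^2(\mathbf n)}{\Delta_{\rm SQL}^2}=\frac{1+O(\Lambda^{-1/2})}{\nu}\left[\frac{R^2}{6}\,|B^T\mathbf n|^2+\frac{\Lambda}{R^2}\,\frac{|F^T\mathbf n|^2}{D^2}\right]\;}\tag{14}$$
The first term is the classical spread of the guiding centers. The second comes from the momentum width, which repulsion has reduced far below its single-particle value.

## IV. Hydrodynamics

### A. Squeezing criterion and speed limit

If $B$ is invertible, Eq. (14) shows that $\Delta_{\min}$ grows like $R$, so a large condensate is not squeezed. Because $J(S-\Sigma)$ is traceless, $B$ is singular exactly when
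$$\det(S-\Sigma)=-\nu^2 .\tag{15}$$
We call this a *caustic*, since the map from positions to guiding centers then collapses the cloud onto a line. On a caustic $B$ has rank one. If $B^T\mathbf n_0=0$, then
$$\frac{\Delta_{\min}}{\Delta_{\rm SQL}}=\big[1+O(\Lambda^{-1/2})\big]\sqrt{\frac\Lambda\nu}\;\frac{|F^T\mathbf n_0|}{RD}.\tag{16}$$
Equation (15) is thus necessary and sufficient for squeezing in the Thomas-Fermi limit.

A flow that merely crosses a caustic produces a narrow dip followed by a rebound. This suggests an explanation of the first minimum in Ref. [6], although we have not integrated Eq. (5) for those parameters.

Let $\sigma_{\max}$ be the largest singular value of $F$. Then $|F^T\mathbf n|/D\ge1/\sigma_{\max}$ and $\sigma_{\max}^2\le2\mathcal H$. For an isotropic initial trap, $\mathcal H(0)=2$. Equations (6) and (14) show that every $N$-independent protocol obeys
$$\frac{\Delta_{\min}}{\Delta_{\rm SQL}}\ge\big[1-O(\Lambda^{-1/2})\big]\sqrt{\frac\Lambda\nu}\;\frac{1}{2R}\exp\Big[-\frac12\int_0^t\varepsilon(t')\,dt'\Big].\tag{17}$$

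Protocols that depend on $N$ can gain at most a further factor of order $\sqrt\Lambda$. Indeed, the energy $E=\frac12\langle p^2+r^2\rangle+\frac{\bar g}2\int|\psi|^4$ satisfies $\dot E=-\operatorname{Re}\langle\mathbf p\cdot Q\mathbf r\rangle\le\varepsilon(t)E$, with $E(0)\simeq R^2/3$. Equation (2) gives $\Delta_{\max}^2\le(\nu+\kappa)E$, and the uncertainty relation gives $\Delta_{\min}\ge1/(4\Delta_{\max})$.

### B. Inverse equations

With $A=FF^T$, Eq. (5) is equivalent to
$$\dot A=SA+AS,\qquad\dot S+S^2+K=A^{-1}/D .$$
We pass to the principal frame of the cloud, which rotates at a rate $\Omega_c$ (compare Refs. [14,15]), and write
$$A=\begin{pmatrix}\sigma_x^2&0\\0&\sigma_y^2\end{pmatrix},\qquad S=\begin{pmatrix}s_1&-a\\-a&s_2\end{pmatrix},\qquad Q=\begin{pmatrix}\varepsilon_1&\varepsilon_2\\\varepsilon_2&-\varepsilon_1\end{pmatrix}.$$
We also set
$$\sigma_x=be^{-u/2},\qquad\sigma_y=be^{u/2},\qquad h=\dot b/b,\qquad q=b^{-4}\cosh u .$$
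The equation for $A$ gives $s_{1}=h-\dot u/2$, $s_2=h+\dot u/2$ and $a=\Omega_c\tanh u$. The trace and the two traceless components of the equation for $S$ are
$$a^2=q-1-\dot h-h^2-\dot u^2/4,\tag{18}$$
$$\varepsilon_1=q\tanh u-2\Omega_ca+\ddot u/2+h\dot u,\tag{19}$$
$$\varepsilon_2=\dot a+2ha+\Omega_c\dot u .\tag{20}$$
We may therefore prescribe $u(t)>0$ and $q(t)>0$ freely, provided the right side of Eq. (18) is positive. Then $a>0$ and $\Omega_c$ follow, and Eqs. (19) and (20) give a trap that realizes this motion exactly.

Constant $u$ with $Q=0$ gives the rotating states of an isotropic trap [14]. With $\beta=\cosh u$, they are
$$q_0=\frac{2\beta^2}{\beta^2+1},\qquad a_0=\frac{\sinh u}{\sqrt{\beta^2+1}},\qquad\Omega_0=\frac{\beta}{\sqrt{\beta^2+1}},\qquad b_0^4=\frac\beta{q_0}.\tag{21}$$

## V. Locking Approach for Interacting BECs

We now bring the flow onto a caustic and keep it there. Fix $\varepsilon$, take $\lambda$ from Eq. (3), and set $\gamma=4\lambda/3$. We show that there are absolute constants $\varepsilon_0$ and $C$ such that, for $0<\varepsilon\le\varepsilon_0$, the following two protocols exist. Both are smooth, start from the isotropic ground state, do not depend on $\bar g$, and obey $\varepsilon(t)\le\varepsilon+C\varepsilon^2$.

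**(a) Locking.** The trap converges exponentially to one of anisotropy $\varepsilon$ rotating at $\Omega=1$. For the distorted quadratures of that trap and every $t$ beyond a time $T_\varepsilon$,
$$\frac{\Delta_{\min}}{\Delta_{\rm SQL}}=\big[1+O(\Lambda^{-1/2})\big]\,c(t)\,\frac{\sqrt\Lambda}{R}\,e^{-\lambda t}.\tag{22}$$
Here $c(t)e^{-\lambda t}$ is strictly decreasing, and $c(t)\to\sqrt2\,e^{3/4}+O(\varepsilon^2)\approx3.0$.

**(b) Storage.** For any duration $T\ge\gamma^{-1}\ln(1/\gamma)$, the flow is steady in a uniformly rotating trap for $t\ge T$. For the undistorted quadratures and every $t\ge T$,
$$\frac{\Delta_{\min}}{\Delta_{\rm SQL}}\le\big[1+O(\Lambda^{-1/2})\big]\,\sqrt2\,e^{3/2}\,\frac{\sqrt\Lambda}{R}\,e^{-\lambda T}.\tag{23}$$

Below, terms $O(\gamma^n)$ have absolute constants.

### A. Ramp

Let $\tau=\gamma t$. Fix a smooth function $U(\tau)$ with $0\le U'\le1$, such that $U=0$ for $\tau\le0$ and $U=\tau-1$ for $\tau\ge2$. The reference motion is $u=U(\gamma t)$, $q=q_0(u)$.

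Suppose that, while $U\ge1$, a pair $(u,q)$ and its first three time derivatives differ from the reference by $O(\gamma^2)$. We call such a pair *admissible*. From $h=(\dot u\tanh u-\dot q/q)/4$ we get $h=O(\gamma)$ and $\dot h,\ddot h=O(\gamma^2)$. Equation (18) then gives $a=a_0+O(\gamma^2)$, and likewise for $\dot a$. Using $2\Omega_0a_0=q_0\tanh u$ in Eqs. (19) and (20), we find
$$\varepsilon_1=O(\gamma^2),\qquad\varepsilon_2=\gamma U'\,\frac{3\beta^2+1}{2\beta\sqrt{\beta^2+1}}+O(\gamma^2).\tag{24}$$
The fraction is at most $3/2$, because $(3\beta^2+1)^2\le9\beta^2(\beta^2+1)$ for $\beta\ge1$. Every admissible pair therefore has
$$\varepsilon(t)\le2\lambda+O(\gamma^2)\le\varepsilon+C\varepsilon^2 .$$

The inversion is singular at $u=0$, so the start needs separate treatment. For $0\le\tau\le3$ we prescribe $u=U(\gamma t)$, $a=a_0(u)$ and $\Omega_c=\Omega_0(u)$. We then solve Eq. (18) for $b$:
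$$\ddot b+\big(q_0+\dot u^2/4\big)b=b^{-3}\cosh u,\qquad b(0)=1,\quad\dot b(0)=0 .$$
The function
$$b_1=b_0-\frac{\ddot b_0+\dot u^2b_0/4}{4q_0}$$
has the same initial data and solves this equation up to $O(\gamma^4)$. Hence $y=b-b_1$ obeys
$$\ddot y+4q_0y=O(\gamma^4+\gamma^2|y|+y^2).$$
As long as $\mathcal Y=(\dot y^2+4q_0y^2)^{1/2}\le\gamma$, we have $\dot{\mathcal Y}\le C(\gamma\mathcal Y+\gamma^4)$. It follows that $\mathcal Y=O(\gamma^3)$ up to $\tau=3$. The equation and its time derivative give the same bound on the second and third derivatives of $y$.

Thus $q=q_0+O(\gamma^2)$, together with three derivatives, and Eq. (24) also holds in this stage. On $2\le\tau\le3$ we interpolate $q$ to $q_0(u)$ with a fixed smooth cutoff in $\tau$. The resulting pair is admissible.

### B. Locking

We seek a solution that stays on the caustic while rotating at exactly $\Omega_c=1$. In the cloud frame, take
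$$Q_\infty=\begin{pmatrix}\lambda^2&2\lambda\\2\lambda&-\lambda^2\end{pmatrix},\qquad\Sigma=\tfrac12J^TQ_\infty=\begin{pmatrix}-\lambda&\lambda^2/2\\\lambda^2/2&\lambda\end{pmatrix}.$$
By Eq. (3), $Q_\infty$ has anisotropy $\varepsilon$, and $\nu=1+\lambda^2/2$.

Let $z=e^{-2u}$. Then $a=\tanh u=1-d$, with $d=2z/(1+z)$. The caustic condition (15) becomes
$$s_2=\lambda-\frac{d\,(2\nu-d)}{s_1+\lambda}.\tag{25}$$
The definitions of $z$ and $q$, together with Eq. (18), give
$$\dot z=-2(s_2-s_1)z,\qquad\frac{\dot q}{q}=a(s_2-s_1)-2(s_1+s_2),$$
$$\dot s_1+\dot s_2=2q-2-2a^2-s_1^2-s_2^2 .\tag{26}$$
Since $\partial s_2/\partial s_1=O(z)$, Eqs. (25) and (26) define a smooth autonomous system for $(z,q,s_1)$ near the fixed point
$$z=0,\qquad q=q_\infty=2+\tfrac59\lambda^2,\qquad s_1=-\tfrac13\lambda .$$

The linearization is block triangular. The $z$ direction has eigenvalue $-2\gamma$. On the plane $z=0$,
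$$\delta\dot q=-3q_\infty\,\delta s_1,\qquad\delta\dot s_1=2\,\delta q+\tfrac23\lambda\,\delta s_1 ,$$
and both eigenvalues have real part $\lambda/3>0$. By the stable manifold theorem, there is a one-dimensional stable manifold, which is a smooth graph over $z$. On its branch $z>0$, after a shift of time,
$$u=\gamma t-1+O(z),\qquad q=q_\infty+O(z).\tag{27}$$
The time derivatives of the remainders are also $O(z)$, with constants that may depend on $\lambda$.

Choose $\tau_*\ge3$ so large that these remainders, their first three derivatives and $2-q_0$ are all below $\gamma^2$ for $\tau\ge\tau_*$. Since $q_\infty-2=O(\gamma^2)$, the solution (27) is then admissible. So is a smooth interpolation from the ramp to it on $[\tau_*,\tau_*+1]$. Afterwards the flow lies exactly on the caustic, and Eqs. (19) and (20) give
$$\varepsilon_1=\lambda^2+O(z),\qquad\varepsilon_2=2\lambda+O(z).$$
The trap therefore converges to $Q_\infty$ rotating at $\Omega=1$, and $\Sigma$ is the distortion belonging to that trap.

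It remains to evaluate Eq. (16). In the cloud frame,
$$\nu+J(S-\Sigma)=\begin{pmatrix}d&s_2-\lambda\\-(s_1+\lambda)&2\nu-d\end{pmatrix},$$
so $\mathbf n_0\propto(s_1+\lambda,\,d)$ makes an angle $O(z)$ with the short axis. Because $\sigma_x^2=z\sigma_y^2$, we get $|F^T\mathbf n_0|/D=[1+O(z)]/\sigma_y$. Moreover,
$$\sigma_y=\big(e^{2u}\cosh u/q\big)^{1/4}=(2q_\infty)^{-1/4}e^{-3/4}e^{\lambda t}\,[1+O(z)].$$
This proves Eq. (22), with
$$c(t)=(2q_\infty)^{1/4}e^{3/4}\nu^{-1/2}\,[1+O(z)].$$
The logarithmic derivative of $c(t)e^{-\lambda t}$ is $-\lambda+O(z)$, which is negative once $T_\varepsilon$ is large enough. The prefactor is about six times that of the lower bound (17), and the exponents differ by $O(\varepsilon^2)t$.

The restriction $\varepsilon\le\varepsilon_0$ is needed only for the uniform constants. For any $\varepsilon<1$, first ramp with a small rate until $z$ is negligible. Then set $\dot u=4\lambda(t)/3$ and $q=2+5\lambda(t)^2/9$, and raise $\lambda(t)$ slowly to its target. Equations (18)–(20) give $a=1$, $\varepsilon_1=\lambda(t)^2$ and $\varepsilon_2=2\lambda(t)$, up to errors that can be made arbitrarily small. The stable manifold exists for every $\lambda>0$, so Eq. (22) follows with an $\varepsilon$-dependent limit of $c(t)$.

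The resulting rates are $\lambda=0.062$ at $\varepsilon=0.125$ and $\lambda=0.150$ at $\varepsilon=0.3$. The late-time fits in Ref. [6] correspond to $0.05$ and $0.10$.

### C. Storage

Let $\tau_f=\gamma T$. Modify $U$ on $[\tau_f-2,\tau_f]$ so that it levels off smoothly at $u_f=\tau_f-2$, keeping $0\le U'\le1$. On $[\tau_f-1,\tau_f]$, interpolate $q$ from $q_0$ to $2$. Here $2-q_0=O(e^{-2\tau_f})=O(\gamma^2)$, so the pair is admissible.

For $t\ge T$, Eqs. (18)–(20) give
$$s_1=s_2=0,\qquad a=1,\qquad\Omega_c=\coth u_f,\qquad\varepsilon_1=-\frac4{\sinh2u_f},\qquad\varepsilon_2=0 .$$
This is a steady state on the abnormal branch of Refs. [6,14], with exact Landau-gauge flow. For $\Sigma=0$ we have $1+JS=\operatorname{diag}(0,2)$, so it lies on a caustic with $\mathbf n_0$ along the short axis. Inserting
$$\sigma_y^4=\tfrac12e^{2u_f}\cosh u_f\ge\tfrac14e^{3u_f}$$
into Eq. (16) proves Eq. (23).

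Equation (14) also gives $\Delta_{\min}\Delta_{\max}/\Delta_{\rm SQL}^2\simeq\sqrt{(2/9)\ln\bar g}$. The stored state thus exceeds minimum uncertainty only by a logarithmic factor.

## VI. Discussion

### A. Finite atom number

Equations (22) and (23) take $\bar g\to\infty$ at fixed $t$, and their error constants grow with $t$. Some such restriction is expected, since rotating vortex-free flows can be dynamically unstable [16,17].

A weaker bound holds uniformly in time. Let $S_0$ be the traceless part of $S$. Then $\dot M=-2DF^{-1}S_0F^{-T}\le2\|S_0\|M$, so Eq. (9) gives $\dot{\mathcal E}_M\le2\|S_0\|\mathcal E_M$. On a caustic, $\mathbf n_0\cdot\mathbf Z$ contains only the $\mathbf k$ term. Hence
$$\frac{\Delta_{\min}^2}{\Delta_{\rm SQL}^2}\le\frac{\operatorname{tr}(M\Theta)}{\nu DR^2}\le\frac{2(\Lambda+C)}{\nu DR^2}\exp\Big(2\int_0^t\|S_0\|\,dt'\Big),\tag{28}$$
where $C$ is an absolute constant for the isotropic initial state. In protocols (a) and (b), $\|S_0\|^2=a^2+\dot u^2/4\le1+O(\varepsilon^2)$ and $D\ge1-O(\varepsilon^2)$. For large $\bar g$, the fluctuation therefore stays below the SQL from the end of the preparation until a time of order $\ln\bar g$.

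These statements are asymptotic. We have not shown that the protocols outperform the quench at the particular atom number $N=5\times10^4$ simulated in Ref. [6].

The squeezing also does not rely on entering the lowest Landau level. The short radius decreases as $Re^{-\lambda t/3}$, the two-dimensional counterpart of the $e^{-\zeta t/4}$ law of Ref. [1], and it remains large in the limit considered here.

### B. Experimental considerations

The protocols require control of the magnitude and orientation of the anisotropy, at fixed mean trap frequency and scattering length. They are independent of $N$ and need no calibration to the atom number. Equation (14) sets the required accuracy: control errors must keep $|B^T\mathbf n_0|$ below about $\sqrt\Lambda/(R^2\sigma_y)$.

The threshold disappears even if only the orientation can be controlled, provided it can be switched rapidly. For $\Sigma=0$, Eq. (18) gives $\det B/D=2-q+2h^2+\dot h$. After protocol (b), sweep $q$ slowly through $2$ with an arbitrarily small amplitude, so that $\det B$ changes sign. Each $Q(t)$ is the average of two matrices whose anisotropy equals $\max_t\varepsilon(t)$. Because Eq. (5) is linear in $K$, rapid alternation between these matrices reproduces $F$ and $\dot F$ uniformly, to any accuracy. The sign change of $\det B$ survives. At its zero, Eq. (16) gives the depth (23), up to a factor arbitrarily close to one.

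## VII. Conclusion

In this paper, we have derived the guiding-center fluctuations of a strongly interacting BEC under an arbitrary harmonic protocol at fixed mean trap frequency. Squeezing is governed by caustics of the hydrodynamic flow, and it does not require a window without steady states. Locking the flow onto a caustic removes the anisotropy threshold and the rebound, and restores the single-particle rate. It also lowers the fluctuation by a further factor of order $(Ng)^{-1/4}\sqrt{\ln Ng}$, which matches our lower bound up to a constant.
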